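\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The threshold of symmetry breaking for two-component Bose-Einstein condensates in a harmonic trap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the ground state of a planar mixture of two condensates of equal masses in a harmonic trap first loses its symmetry. If both intracomponent coupling strengths equal $g\ge0$, the mixed radial state is the unique ground state exactly until the intercomponent strength reaches the linear instability threshold $g_*(g)\in[g+\pi,g+4\pi]$. The ground states are not radial on $(g_*,g+15]$ for every $g$, and on the whole half-line $(g_*,\infty)$ when $g\le 1/8$. Just above the threshold the ground state is unique up to rotations, and its components are mirror images of each other.
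\end{abstract}

\section{Introduction}

A planar mixture of two Bose-Einstein condensates with wave functions $u$ and $v$ has the energy
\[
\E(u,v)=\int_{\R^2}|\nabla u|^2+|\nabla v|^2+|x|^2(|u|^2+|v|^2)+\frac{g_1}2|u|^4+\frac{g_2}2|v|^4+g_{12}|u|^2|v|^2 ,
\]
where $g_1,g_2,g_{12}\ge0$. This is twice the energy of \cite{RL}, with the same coupling strengths. We have set the trap frequency $\omega$ equal to $1$; in the plane, the rescaling which does this leaves the masses and the coupling strengths unchanged. A ground state is a minimizer of $\E$ over
\[
X=\big\{(u,v)\in H^1_V\times H^1_V\,;\ \|u\|_2=\|v\|_2=1\big\},\qquad H^1_V=\{u\in H^1(\R^2)\,;\ |x|u\in L^2\}.
\]
Ground states exist, and up to constant phases their components are smooth and positive \cite[Lemma 2.1]{RL}. We always take them positive. They solve
\begin{equation}\label{sys}
\left\{\begin{aligned}
-\Delta u+|x|^2u+g_1u^3+g_{12}v^2u&=\lambda u\\
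-\Delta v+|x|^2v+g_2v^3+g_{12}u^2v&=\mu v .
\end{aligned}\right.
\end{equation}
By comparison with Gaussians, $u$, $v$ and their derivatives are $O(e^{-c|x|^2/2})$ for every $c<1$. If one component is radial then so is the other, because for fixed $u$ the energy is strictly convex in the normalized density $v^2$.

Under the miscibility condition $g_{12}^2<g_1g_2$ the ground state is unique, and therefore radial \cite{ANS,MNO}. Symmetry breaking has been proved in asymptotic regimes. Royo-Letelier \cite{RL} showed that as $g_1,g_2\to0$ and $g_{12}\to\infty$ the components concentrate on complementary half-planes. She deduced that there are constants $g_0$ and $G$, obtained by compactness, such that ground states are not radial for $g_1,g_2\le g_0$ and $g_{12}\ge G$. The Thomas-Fermi limit $g_1,g_2\to\infty$ is treated through a weighted isoperimetric problem by Aftalion and Royo-Letelier \cite{AR}, Goldman and Royo-Letelier \cite{GR}, and Goldman and Merlet \cite{GM}. For domain walls in a one-dimensional trap, see \cite{CPS}.

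These results do not locate the transition. In the physics literature, it has been observed that confinement moves it beyond $g_{12}^2=g_1g_2$ and can make it continuous \cite{NCK,Wen}. On the other hand, the loss of radial symmetry of a separated mixture is predicted in \cite{SC} to be of first order. So a linear stability analysis need not identify the ground state.

In this paper we find the exact transition point when $g_1=g_2=g$. For $G\ge0$, let $\eta=\eta_G$ be the positive minimizer in
\[
e(G)=\min\Big\{\int|\nabla\eta|^2+|x|^2\eta^2+\frac G2\eta^4\,;\ \|\eta\|_2=1\Big\}.
\]
It is unique, radial and decreasing. For $G=g+g_{12}$ the \emph{mixed state} $(\eta,\eta)$ solves (\ref{sys}) and has energy $2e(G)$. Define
\begin{equation}\label{Lam}
\Lambda(G)=\inf_f\ \frac{\int\eta^2|\nabla f|^2}{2\int\eta^4f^2},
\end{equation}
where $f\not\equiv0$, $\eta f\in H^1_V$, and $f$ has mean zero on every circle centered at the origin. Our first result is the following.

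\medskip\noindent\textbf{Theorem A.} \textit{Let $g_1=g_2=g\ge0$. The equation $g_*-g=\Lambda(g_*+g)$ has a unique solution $g_*=g_*(g)$, and $g+\pi\le g_*\le g+4\pi$.}
\begin{description}
\item[(i)] \textit{If $g_{12}\le g_*$, the mixed state is the only ground state.}
\item[(ii)] \textit{If $g_{12}>g_*$, every ground state has $u\not\equiv v$.}
\end{description}

Part (ii) alone would allow a radial core surrounded by a shell. The next theorem excludes this.

\medskip\noindent\textbf{Theorem B.} \textit{In each of the following cases, neither component of any ground state is radially symmetric:}
\begin{description}
\item[(i)] \textit{$g_1=g_2=g\ge0$ is arbitrary and $g_*(g)<g_{12}\le g+15$;}
\item[(ii)] \textit{$\max\{g_1,g_2\}\le 1/8$ and $g_{12}\ge15$;}
\item[(iii)] \textit{$\max\{g_1,g_2\}\le g_0<\pi$ and $g_{12}\ge34\,(1-g_0/\pi)^{-2}$.}
\end{description}

Case (i) needs no smallness of $g$. Cases (ii) and (iii) give the symmetry breaking result of \cite{RL} with explicit constants. Together with Theorem A, cases (i) and (ii) give its optimal form for equal intracomponent strengths.

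\medskip\noindent\textbf{Corollary 1.1.} \textit{Let $g_1=g_2=g\le1/8$ and $g_{12}\ge0$. A ground state is radially symmetric if and only if $g_{12}\le g_*(g)$.}

\medskip
The half-plane geometry, found in \cite{RL} in the limit $g_{12}\to\infty$, is present in exact form as soon as the symmetry breaks.

\medskip\noindent\textbf{Theorem C.} \textit{Let $g_1=g_2=g\ge0$. As $g_{12}\downarrow g_*$ the ground states converge in $H^1_V\times H^1_V$ to the mixed state. There is $\varepsilon>0$ such that for $g_*<g_{12}<g_*+\varepsilon$ the ground state is unique up to rotations. After a rotation,}
\[
u(x_1,x_2)=u(x_1,-x_2)=v(-x_1,x_2),\qquad \{u>v\}=\{x_1>0\}.
\]

\noindent\textbf{Remark 1.2.} We expect Corollary 1.1 to hold for all $g\ge0$, and the description in Theorem C for all $g_{12}>g_*$. We do not prove this. For $g>1/8$ and $g_{12}>g+15$, outside case (iii), our results say only that $u\not\equiv v$.

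\medskip\noindent\textbf{Sketch of proofs}\medskip

In Section \ref{one} we show that $\eta^2$ is a log-concave function of $|x|^2$. This reduces several weighted Poincar\'e inequalities to the Gaussian case, with constants independent of $G$.

In Section \ref{misc} we prove Theorem A. We divide both components by $\eta$, as in \cite{LM}. The equality of the masses says that the sum and the difference of the quotients are orthogonal. After bounding the quartic term from below by a tangent, we are left with an inequality for two orthonormal functions, which we prove by estimating a $2\times2$ determinant. Among radial pairs the same argument works up to $g_{12}=g+15$, which is beyond $g_*$.

In Section \ref{break} we prove Theorems B and C. Stability under translations gives an upper bound for the energy of a radial ground state which does not depend on $g_{12}$. For $g_{12}\ge15$ and small $g_1,g_2$, it contradicts the lower bound of Section \ref{misc}.

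\section{The one-component ground state}\label{one}

Fix $G\ge0$. The function $\eta$ solves $-\Delta\eta+|x|^2\eta+G\eta^3=\lambda\eta$ and has the Gaussian decay described above. On the space $\HH$ of real functions $f$ with $\eta f\in H^1_V$ we set
\[
\av f=\int\eta^2f,\qquad D(f)=\int\eta^2|\nabla f|^2,\qquad N(f)=\int\eta^4f^2 .
\]
Smooth compactly supported functions are dense in $\HH$, and an integration by parts gives
\begin{equation}\label{gs}
\int|\nabla(\eta f)|^2+(|x|^2+G\eta^2-\lambda)\eta^2f^2=D(f).
\end{equation}
We shall use the following elementary fact three times.
\begin{description}
\item[(S)] If a function $j$ tends to $0$ at both ends of an interval, and $j'$ is the product of a positive function and a nonincreasing function, then $j\ge0$.
\end{description}

\subsection*{Log-concavity}

Let $s=|x|^2$ and $p=\pi\eta^2$, so that $\int_0^\infty p\,ds=1$, and let $p_0=p(0)$. The next lemma is akin to the GHS property of \cite{EMN}. Its proof is a three-point argument in the spirit of Korevaar \cite{Ko}.

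\begin{lemm}\label{logc}
The function $H=-\frac{d}{ds}\log p$ is nondecreasing and takes values in $[0,1]$.
\end{lemm}

\noindent\textbf{Proof.} If $G=0$ then $H\equiv1$, so let $G>0$. We know that $H\ge0$. For $0<c\le1$ put $z(s)=\eta\,e^{cs/2}$. Then $z'=\frac12(c-H)z$ and
\[
4\big(sz''+(1-cs)z'\big)=Bz,\qquad B=(1-c^2)s+2c-\lambda+Gz^2e^{-cs}.
\]
For $c=1$, $B=2-\lambda+G\eta^2$ is nonincreasing. Applying (S) to $se^{-s}z'$ gives $H\le1$.

Suppose that $H$ is not nondecreasing. Then for some $c\in(0,1)$ the function $z'$ is negative at one point and positive at a later one. Let $s_1$ minimize $z$ between these points. Since $z\to0$ at infinity, $z$ has maximum points $s_0$ on $[0,s_1]$ and $s_2$ on $[s_1,\infty)$, and $z(s_0),z(s_2)>z(s_1)$. The equation gives $B(s_1)\ge0$ and $B(s_0),B(s_2)\le0$; if $s_0=0$ we use $z'(0)\le0$. Hence the convex function
\[
s\mapsto(1-c^2)s+2c-\lambda+Gz(s_1)^2e^{-cs}
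\]
is negative at $s_0$ and $s_2$ and nonnegative at $s_1$, which is impossible. \qed

\medskip
We now use as a variable the mass $t=\int_0^sp\in[0,1)$, and we write $y=-\log(1-t)$. For radial $f$,
\[
\av f=\int_0^1f\,dt,\qquad D(f)=4\int_0^1sp^2f_t^2\,dt,\qquad N(f)=\frac1\pi\int_0^1pf^2\,dt .
\]
Since $p_t=-H$, the function $p$ is concave and nonincreasing in $t$, and it vanishes at $t=1$. Thus $p/(1-t)$ is nondecreasing, with values in $[p_0,1]$. From $s=\int_0^tdt'/p(t')$ we obtain
\begin{equation}\label{comp}
\frac t{p_0}\le s\le\frac y{p_0},\qquad sp\ge(1-t)y,\qquad sp^2\ge p_0(1-t)^2y .
\end{equation}

\subsection*{Weighted Poincar\'e inequalities}

\begin{lemm}\label{poin}
Let $f\in\HH$ with $\av f=0$. Then
\begin{equation}\label{P1}
D(f)\ge2p_0\av{f^2},\qquad\Big(\int\eta^4f\Big)^2\le\frac{p_0}{32\pi^2}\,D(f).
\end{equation}
If moreover $f$ is radial, then
\begin{equation}\label{P2}
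D(f)\ge4p_0\av{f^2},\qquad D(f)\ge30\,N(f).
\end{equation}
\end{lemm}

\noindent\textbf{Proof.} By density we may assume that $f$ is smooth and constant outside a ball.

\textit{Proof of (\ref{P1}):} For the first inequality we use a contraction, as in \cite{Ca}. The radial map $\xi\mapsto x$ defined by $p_0|\xi|^2=y$ sends the measure $\frac{p_0}\pi e^{-p_0|\xi|^2}d\xi$ to $\eta^2dx$. The squares of its angular and radial stretching factors are $p_0s/y$ and $p_0(1-t)^2y/(sp^2)$. Both are at most $1$ by (\ref{comp}), so the Gaussian Poincar\'e inequality gives the claim.

For the second inequality we may replace $f$ by its circular average. Let $R(t)=(1-t)\int_0^tp-t\int_t^1p$, which is nonnegative. The monotonicity of $p/(1-t)$ gives
\[
R\le p\,t\Big(1-\frac t2\Big)-p\,t\,\frac{1-t}2=\frac{tp}2 .
\]
Since $\int pf\,dt=-\int Rf_t\,dt$, we get
\[
\Big(\int\eta^4f\Big)^2\le\frac1{\pi^2}\int_0^1sp^2f_t^2\,dt\int_0^1\frac{t^2}{4s}\,dt\le\frac1{\pi^2}\cdot\frac{D(f)}4\cdot\frac{p_0}8 .
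\]

\textit{Proof of (\ref{P2}):} Let $\ell_n$ be the Laguerre polynomials, which are orthonormal for $e^{-y}dy=dt$. If $F=\sum_{n\ge1}c_n\ell_n(y)$, then
\begin{equation}\label{lag}
\int_0^1(1-t)^2y\,F_t^2\,dt=\int_0^\infty yF_y^2e^{-y}dy=\sum_{n\ge1}nc_n^2 .
\end{equation}
With (\ref{comp}), this proves the first inequality. The second takes two steps.

\textit{Step 1: the Gaussian case.} We claim that if $\int_0^1F\,dt=0$, then
\begin{equation}\label{gau}
\int_0^1(1-t)F^2\,dt\le0.41\int_0^1(1-t)^2y\,F_t^2\,dt .
\end{equation}
The left side equals $\sum_{m,n\ge1}A_{mn}c_mc_n$, where $A_{mn}=\int_0^\infty\ell_m\ell_ne^{-2y}dy$. The generating function of the $\ell_n$ gives $\sum_{m,n\ge0}A_{mn}\zeta^mz^n=(2-\zeta-z)^{-1}$. So $A_{mn}>0$ and $\sum_{n\ge0}A_{mn}z^n=(2-z)^{-m-1}$. We apply Schur's test with the weights $\tau_n=\frac1{(n+1)(n+2)}=\int_0^1z^n(1-z)\,dz$. We have
\[
S_m:=\sum_{n\ge1}A_{mn}\tau_n=\int_1^2(z-1)z^{-m-1}dz-2^{-m-2},
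\]
that is,
\[
S_1=\log2-\frac58,\qquad S_m=\frac{1-2^{-m-2}(m^2+3m+4)}{m(m-1)}\quad(m\ge2).
\]
For $m=1,\dots,5$ the quotient $S_m/(m\tau_m)$ equals
\[
6\log2-\tfrac{15}4=0.408\ldots,\qquad\tfrac38,\qquad\tfrac{25}{72},\qquad\tfrac5{16},\qquad\tfrac{441}{1600}.
\]
For $m\ge6$ it is at most $\frac{(m+1)(m+2)}{m^2(m-1)}\le\frac{14}{45}$. Therefore
\[
\sum A_{mn}c_mc_n\le\sum c_m^2S_m/\tau_m\le0.41\sum mc_m^2,
\]
which is (\ref{gau}) by (\ref{lag}).

\textit{Step 2: comparison.} Let $\Gamma(t,t')=\min(t,t')(1-\max(t,t'))$ and
\[
\Phi(t)=-\int_0^tf=\int_0^1\Gamma(t,t')f_t(t')\,dt'.
\]
Integrating by parts twice and using $p_{tt}\le0$, we find
\begin{equation}\label{ker}
\int_0^1pf^2=\int_0^1pf_t\Phi+\frac12\int_0^1p_{tt}\Phi^2\le\iint\Gamma(t,t')\frac{p(t)+p(t')}2f_t(t)f_t(t')\,dt\,dt' .
\end{equation}
With the weight $1-t$ in place of $p$, this is an equality. For $t<t'$ we have $1\le p(t)/p(t')\le(1-t)/(1-t')$, hence
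\[
\frac{p(t)+p(t')}{\sqrt{p(t)p(t')}}\le\frac{(1-t)+(1-t')}{\sqrt{(1-t)(1-t')}} .
\]
Define $F$ by $F_t=|f_t|\sqrt{p/(1-t)}$ and $\int_0^1F\,dt=0$. The right side of (\ref{ker}) is then at most $\int_0^1(1-t)F^2dt$. By (\ref{gau}) and (\ref{comp}),
\[
\pi N(f)\le0.41\int_0^1(1-t)y\,p\,f_t^2\,dt\le\frac{0.41}4\,D(f).
\]
It remains to note that $4\pi/0.41>30$. \qed

\subsection*{The linear threshold}

By the compactness of the embedding $H^1_V\subset L^2$, the infimum (\ref{Lam}) is attained. A Fourier expansion in the angle shows that the minimizers are the functions
\[
f_\nu(x)=(x\cdot\nu)\,w(|x|),\qquad\nu\in\R^2\setminus\{0\},
\]
for one fixed smooth positive function $w$.

\begin{lemm}\label{thr}
We have $\pi\le\Lambda(G)\le4\pi$. The function $\Lambda$ is $C^1$ on $(0,\infty)$, and $\Lambda'(G)<1$ whenever $\Lambda(G)\le G$.
\end{lemm}

\noindent\textbf{Proof.} The lower bound follows from (\ref{P1}) and $\eta^2\le p_0/\pi$. For the upper bound take $f=x_1$. Then $D(f)=1$, and by (\ref{comp})
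\[
2N(f)=\frac1\pi\int_0^1sp\,dt\ge\frac1\pi\int_0^1(1-t)y\,dt=\frac1{4\pi}.
\]

Let $G>0$ and $\psi=\sqrt G\,\eta$. The operator $\mathcal L=-\Delta+|x|^2+3\psi^2-\lambda$ is positive definite by (\ref{gs}), and its inverse preserves positivity. By the implicit function theorem, $\psi$ and $\lambda$ are $C^1$ functions of $G$. Their derivatives satisfy $\mathcal L\dot\psi=\dot\lambda\psi$ and $2\int\psi\dot\psi=1$. It follows that $\dot\lambda>0$, and that $\varphi=2G\dot\psi/\psi$ is positive with $\av\varphi=1$.

The number $\sigma=2\Lambda/G$ is the first eigenvalue of
\[
(-\Delta+|x|^2+\psi^2-\lambda)\phi=\sigma\psi^2\phi
\]
among functions of the form $x_1h(|x|)$. It is simple, with eigenfunction $\eta f$ where $f=x_1w$. So $\sigma$ is $C^1$, and differentiation gives
\[
\dot\sigma\int\psi^2\eta^2f^2=\int\big(2(1-\sigma)\psi\dot\psi-\dot\lambda\big)\eta^2f^2 .
\]
Hence
\begin{equation}\label{sdot}
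G\dot\sigma<(1-\sigma)\bar\varphi,\qquad\bar\varphi=\frac1{N(f)}\int\eta^4f^2\varphi>0 .
\end{equation}

We claim that $\bar\varphi\le2$. With $r=|x|$, the equations for $w$ and $\varphi$ are
\[
-(r^3\eta^2w')'=2r^3\eta^2w\,(\Lambda\eta^2-H),\qquad(r\eta^2\varphi')'=2Gr\eta^2(\eta^2\varphi-\dot\lambda).
\]
The fluxes $r^3\eta^2w'$ and $r\eta^2\varphi'$ vanish at $0$. They also vanish at infinity, since they and their derivatives are integrable. By Lemma \ref{logc} and (S), $w$ is nonincreasing. On a maximal interval where $\varphi'<0$, the function $\eta^2\varphi$ would decrease, and (S) would give $\varphi'\ge0$. Thus $\varphi$ is nondecreasing. Finally,
\[
\frac t{sp}=\int_0^1\frac{p(\tau s)}{p(s)}\,d\tau
\]
is nondecreasing in $s$, again by Lemma \ref{logc}. In the variable $t$, the measure $\eta^4f^2dx$ is a multiple of $w^2\,\frac{sp}t\,t\,dt$, so it has a nonincreasing density with respect to $2t\,dt$. Chebyshev's inequality gives $\bar\varphi\le\int_0^12t\varphi\,dt\le2$, as claimed.

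If $\Lambda\le G$, then $0<\sigma\le2$, and (\ref{sdot}) yields
\[
2\Lambda'=\sigma+G\dot\sigma<\max\{\sigma,2-\sigma\}\le2 . \qquad\qed
\]

\section{The miscible regime}\label{misc}

In this section $g_1=g_2=g$, and we write
\[
G=g_{12}+g,\qquad k=g_{12}-g,\qquad\eta=\eta_G,\qquad J=\int\eta^4 .
\]
For a real pair $(u,v)\in X$ define $a,b\in\HH$ by $u=\eta(a+b)$ and $v=\eta(a-b)$. The mass constraints become
\[
\av{a^2}+\av{b^2}=1,\qquad\av{ab}=0 .
\]
The interaction density is $\eta^4\big(2g(a^2+b^2)^2+k(a^2-b^2)^2\big)$. Using (\ref{gs}), $G=2g+k$ and $2e(G)=2\lambda-GJ$, we obtain
\begin{equation}\label{dec}
\tfrac12\E(u,v)-e(G)=D(a)+D(b)-2kN(b)+\int\eta^4\Big\{g(a^2+b^2-1)^2+\frac k2(a^2-b^2-1)^2\Big\}.
\end{equation}

The main step is an inequality for pairs of functions which are orthonormal in $L^2(\eta^2dx)$.

\begin{lemm}\label{two}
Let $k>0$, and let $A,B\in\HH$ satisfy $\av{A^2}=\av{B^2}=1$ and $\av{AB}=0$. Assume either that $k\le\Lambda(G)$, or that $k\le15$ and $A,B$ are radial. Then
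\[
\big(\sqrt{D(A)}+\sqrt{D(B)}\big)^2\ge2k\big(N(A)+N(B)-J\big).
\]
Equality is possible only if the span of $A$ and $B$ contains the constants.
\end{lemm}

\noindent\textbf{Proof.} Put $\gamma=2p_0$ in the first case and $\gamma=4p_0$ in the second. Let $h\in\HH$ satisfy $\av h=0$, and be radial in the second case. Then
\begin{equation}\label{three}
D(h)\ge\gamma\av{h^2},\qquad D(h)\ge2kN(h),\qquad2k\Big|\int\eta^4h\Big|\le\sqrt{\gamma D(h)}.
\end{equation}
In the second case this follows from Lemma \ref{poin}, since $15^2<32\pi^2$. In the first case we have $k\le4\pi$, and (\ref{P1}) gives the first and third inequalities. For the middle one, we split $h$ into its circular average and a remainder. These are orthogonal for both $D$ and $N$, and we apply (\ref{P2}) and (\ref{Lam}) to them respectively.

Choose an orthonormal basis $f_1,f_2$ of the span of $A,B$ with $\av{f_2}=0$. Write $f_1=m+h$, where $m=\av{f_1}\in[-1,1]$. For every $\tau\in\R$, the function $h+\tau f_2$ has mean zero, and $\av{(h+\tau f_2)^2}\ge\tau^2$. So, writing $D(\cdot,\cdot)$ for the bilinear form of $D$,
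\[
D(f_1)+2\tau D(f_1,f_2)+\tau^2\big(D(f_2)-\gamma\big)\ge0\qquad\text{for all }\tau .
\]
This implies $D(f_1)D(f_2)-D(f_1,f_2)^2\ge\gamma D(f_1)$. The trace and the determinant of $D$ on the span do not depend on the orthonormal basis. Hence $D(A)D(B)\ge\gamma D(f_1)$, and
\[
\big(\sqrt{D(A)}+\sqrt{D(B)}\big)^2\ge D(f_1)+D(f_2)+2\sqrt{\gamma D(f_1)} .
\]
On the other hand, $N(A)+N(B)=N(f_1)+N(f_2)$. By (\ref{three}) we have $2kN(f_2)\le D(f_2)$ and
\[
\begin{aligned}
2k\big(N(f_1)-J\big)&=2k\Big((m^2-1)J+2m\int\eta^4h+N(h)\Big)\\
&\le2k(m^2-1)J+2\sqrt{\gamma D(f_1)}+D(f_1).
\end{aligned}
\]
The inequality follows. Equality forces $m^2=1$, that is, $f_1=\pm1$. \qed

\begin{prop}\label{main}
Let $(u,v)\in X$ be smooth and positive. Assume either that $k\le\Lambda(G)$, or that $k\le15$ and $u,v$ are radial. Then $\E(u,v)\ge2e(G)$, with equality only if $u=v=\eta$.
\end{prop}

\noindent\textbf{Proof.} The right side of (\ref{dec}) can also be written as
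\[
D(a)+D(b)+\int\eta^4\Big\{\frac G2(a^2+b^2-1)^2-2ka^2b^2\Big\}.
\]
If $k\le0$ or $b\equiv0$, this is nonnegative, and it vanishes only when $a$ and $b$ are constant. In that case $u=v=\eta$.

Suppose now that $k>0$ and $\theta=\av{b^2}>0$. Since $|b|<a$, we have $\theta<1/2$. The functions $A=a/\sqrt{1-\theta}$ and $B=b/\sqrt\theta$ are orthonormal. In (\ref{dec}) we drop the term containing $g$, and we use
\begin{equation}\label{tan}
\tfrac12z^2\ge-2\theta z-2\theta^2\qquad\text{with }z=a^2-b^2-1 .
\end{equation}
This gives
\[
\begin{aligned}
\tfrac12\E(u,v)-e(G)&\ge D(a)+D(b)-2k\big(\theta N(a)+(1-\theta)N(b)-\theta(1-\theta)J\big)\\
&=\theta(1-\theta)\Big\{\frac{D(A)}\theta+\frac{D(B)}{1-\theta}-2k\big(N(A)+N(B)-J\big)\Big\}.
\end{aligned}
\]
By the Cauchy-Schwarz inequality, the first two terms in braces add up to at least $(\sqrt{D(A)}+\sqrt{D(B)})^2$. So the right side is nonnegative by Lemma \ref{two}.

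Suppose that equality holds, and let $U=u/\eta$, $W=v/\eta$. Equality in (\ref{tan}) says that $UW$ is constant. Lemma \ref{two} gives $\alpha U+\alpha'W=1$ for some real $\alpha,\alpha'$. Thus the continuous function $U$ solves a nontrivial polynomial equation, so $U$ and $W$ are constant. Then $U=W=1$, which contradicts $\theta>0$. \qed

\medskip\noindent\textbf{Proof of Theorem A.} By Lemma \ref{thr}, the function $G\mapsto G-\Lambda(G)$ is negative for $G<\pi$, tends to infinity, and has positive derivative wherever it is nonnegative. So it takes the value $2g$ at exactly one point $G_*$, and it is at most $2g$ exactly on $[0,G_*]$. We set $g_*=G_*-g$. Then $g_*-g=\Lambda(G_*)\in[\pi,4\pi]$, and $k\le\Lambda(G)$ if and only if $g_{12}\le g_*$.

Part (i) now follows from Proposition \ref{main}. For (ii), let $f$ be a minimizer in (\ref{Lam}), and take $b=\varepsilon f$ and $a=(1-\varepsilon^2\av{f^2})^{1/2}$. The corresponding pair belongs to $X$, and the right side of (\ref{dec}) equals
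\[
2\varepsilon^2\big(\Lambda(G)-k\big)N(f)+O(\varepsilon^4),
\]
which is negative for small $\varepsilon\neq0$. But every pair with $u=v$ has energy at least $2e(G)$. \qed

\section{The broken symmetry regime}\label{break}

\subsection*{Radial ground states}

Here $g_1$ and $g_2$ may differ. For a pair $(u,v)$ we write
\[
T_u=\int|\nabla u|^2,\qquad M_u=\int|x|^2u^2,\qquad T=T_u+T_v,\qquad M=M_u+M_v,
\]
and $I=\E(u,v)-T-M$ for the interaction energy. A dilation which preserves the masses multiplies $T+I$ by some factor and divides $M$ by the same factor. Hence every ground state satisfies
\begin{equation}\label{vir}
T+I=M,\qquad\E(u,v)=2M .
\end{equation}
We also need the following classical inequality of Carlson type: for $\rho\ge0$,
\begin{equation}\label{car}
\int\rho^2\int|x|^2\rho\ge\frac4{9\pi}\Big(\int\rho\Big)^3 .
\end{equation}
It follows from $\int(R^2-|x|^2)\rho\le(\pi R^6/3)^{1/2}\|\rho\|_2$ with $R^2=3\int|x|^2\rho/\int\rho$.

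\begin{lemm}\label{stab}
If $\max\{g_1,g_2\}\le g_0$ and $(u,v)$ is a radial ground state, then, whatever the value of $g_{12}$,
\[
M^2\le8+\frac{2g_0}\pi\sqrt{TM}.
\]
\end{lemm}

\noindent\textbf{Proof.} The second variation of the energy is the quadratic form
\[
\begin{aligned}
Q(\phi,\chi)=\int&|\nabla\phi|^2+(|x|^2+3g_1u^2+g_{12}v^2-\lambda)\phi^2\\
&+|\nabla\chi|^2+(|x|^2+3g_2v^2+g_{12}u^2-\mu)\chi^2+4g_{12}uv\phi\chi .
\end{aligned}
\]
Pairs which are odd in $x_1$ are tangent to the mass constraints, so $Q$ is nonnegative on them. Consider $\Phi_1=(\partial_1u,\partial_1v)$ and $\Phi_2=(x_1u,0)$. Differentiating (\ref{sys}), we see that the $Q$-product of $\Phi_1$ with any pair $(\phi,\chi)$ is $-2\int x_1(u\phi+v\chi)$. In particular $Q(\Phi_1)=2$, and the $Q$-product of $\Phi_1$ and $\Phi_2$ is $-M_u$. The first equation in (\ref{sys}) gives
\[
Q(\Phi_2)=\int u^2+2g_1\int x_1^2u^4=1+g_1\int|x|^2u^4 .
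\]
By the Cauchy-Schwarz inequality for $Q$,
\[
M_u^2\le2+2g_1\int|x|^2u^4 .
\]

Let $m(r)=\int_{B_r}u^2$, so that $m'=2\pi ru^2$. Since $\int_0^\infty(m-\frac12)m'\,dr=0$, we have
\[
\int|x|^2u^4=-\int_0^\infty\Big(m-\frac12\Big)(r^2u^2)'\,dr=-\int_0^\infty(2m-1)\,r^2uu'\,dr\le\frac1{2\pi}\sqrt{T_uM_u}.
\]
The same estimates hold for $v$. We conclude with $M^2\le2(M_u^2+M_v^2)$ and $\sqrt{T_uM_u}+\sqrt{T_vM_v}\le\sqrt{TM}$. \qed

\medskip\noindent\textbf{Proof of Theorem B.} Suppose that a ground state $(u,v)$ has a radial component. Then both components are radial.

\textbf{(i)} Since $k\le15$, Proposition \ref{main} gives $\E(u,v)\ge2e(G)$. As $(u,v)$ is a ground state, equality holds, and so $u=v$. This contradicts Theorem A(ii).

\textbf{(ii)} The energy of $(u,v)$ does not increase if we lower the coupling strengths to $g_1=g_2=0$ and $g_{12}=15$. The radial case of Proposition \ref{main} and (\ref{vir}) then give $M\ge e(15)$. The dilation argument for $\eta=\eta_G$, the uncertainty principle $T_\eta M_\eta\ge1$ and (\ref{car}) show that
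\[
e(G)^2=4\Big(T_\eta+\frac G2\int\eta^4\Big)M_\eta\ge4+\frac{8G}{9\pi}.
\]
Hence $M^2\ge4+\frac{40}{3\pi}>8.24$, and $M>2.87$. It follows that $M^2-\frac M{4\pi}>8$. Since $T\le M$, this contradicts Lemma \ref{stab} with $g_0=1/8$.

\textbf{(iii)} Let $c=\int uv\in(0,1]$. The radial functions $w_\pm=(u\pm v)/\sqrt2$ are orthogonal, and $\|w_\pm\|_2^2=1\pm c$. The first two radial eigenvalues of $-\Delta+|x|^2$ are $2$ and $6$. If $\phi_0$ is the normalized first eigenfunction, Bessel's inequality gives
\[
T+M\ge12-4\Big(\int w_+\phi_0\Big)^2-4\Big(\int w_-\phi_0\Big)^2\ge8-4c .
\]
Applying this to all dilations of $(u,v)$, we get $\sqrt{TM}\ge4-2c$. Next, (\ref{vir}) and (\ref{car}) with $\rho=uv$, together with $\int|x|^2uv\le M/2$, give
\[
M^2=TM+IM\ge TM+\frac{8g_{12}}{9\pi}c^3 .
\]
Put $\alpha=g_0/\pi<1$. The function $\xi\mapsto\xi^2-2\alpha\xi$ is increasing for $\xi\ge2$, so Lemma \ref{stab} yields
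\[
0\ge8(1-\alpha)-16c+\frac{8g_{12}}{9\pi}c^3\ge8(1-\alpha)-\frac{32}3\sqrt{\frac{6\pi}{g_{12}}}.
\]
Thus $g_{12}\le\frac{32\pi}3(1-\alpha)^{-2}<34(1-\alpha)^{-2}$, a contradiction. \qed

\medskip\noindent\textbf{Proof of Corollary 1.1.} For $g_{12}\le g_*$ use Theorem A(i). The intervals $(g_*,g+15]$ and $[15,\infty)$ in Theorem B(i) and (ii) cover $(g_*,\infty)$. \qed

\subsection*{Mirror symmetry above the threshold}

\noindent\textbf{Proof of Theorem C.} We return to the notation of Section \ref{misc}.

\textit{Step 1: convergence.} As $g_{12}\downarrow g_*$, the ground states form a minimizing family for the energy at $g_{12}=g_*$. The embeddings of $H^1_V$ in $L^2$ and $L^4$ are compact. So every weak limit is a ground state at $g_*$, and the convergence is strong. By Theorem A(i), the limit is the mixed state $Z=(\eta,\eta)$, where $\eta=\eta_{g+g_*}$.

\textit{Step 2: symmetry.} The tangent space at $Z$ to the real pairs of $X$ consists of the pairs $(\eta(h+b),\eta(h-b))$ with $\av h=\av b=0$. By (\ref{dec}), the Hessian of $\E$ on it is a positive multiple of
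\[
D(h)+2GN(h)+D(b)-2kN(b).
\]
At $g_{12}=g_*$ we have $k=\Lambda(G)<15$. By (\ref{P2}) and (\ref{Lam}), this form is nonnegative, and its kernel is
\[
\mathcal K=\{(\eta f_\nu,-\eta f_\nu)\,;\ \nu\in\R^2\}.
\]
The form is a compact perturbation of an equivalent scalar product on $H^1_V\times H^1_V$, so it is coercive on a complement of $\mathcal K$. The implicit function theorem (Lyapunov-Schmidt reduction) therefore gives a ball around $Z$ with the following property. For $g_{12}$ close to $g_*$, two critical points of $\E$ on $X$ which lie in this ball, and have the same $L^2$ projection on $\mathcal K$, coincide.

By Step 1, all ground states lie in this ball when $g_{12}-g_*$ is small. Rotate a ground state so that its projection corresponds to $\nu=(\nu_1,0)$. Consider the reflection in $x_2$, and the reflection in $x_1$ followed by the exchange of the components. Both maps preserve the ball and the set of ground states, and both leave this projection unchanged. Hence both fix the ground state, that is, $u(x_1,x_2)=u(x_1,-x_2)=v(-x_1,x_2)$.

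\textit{Step 3: sign and uniqueness.} The function $w_+=(u+v)/\sqrt2$ is even in $x_1$, and $w_-=(u-v)/\sqrt2$ is odd in $x_1$. Conversely, any two functions in $H^1_V$ with these parities and with $\int w_+^2+w_-^2=2$ define a pair in $X$. Its energy is
\[
\int|\nabla w_+|^2+|\nabla w_-|^2+|x|^2(w_+^2+w_-^2)+\frac g2(w_+^2+w_-^2)^2+\frac k4(w_+^2-w_-^2)^2 .
\]
Replacing $w_-$ by $\mathrm{sign}(x_1)|w_-|$ gives another ground state. It has $\lambda=\mu$ by symmetry, so the difference of its components solves a linear elliptic equation. By Theorem A(ii) and the strong maximum principle, $|w_-|>0$ in $\{x_1>0\}$. After a rotation by $\pi$ if necessary, $\{u>v\}=\{x_1>0\}$.

Finally, let $(w_+,w_-)$ and $(\tilde w_+,\tilde w_-)$ come from two ground states normalized in this way. The pair
\[
\Big(\big(\tfrac12w_+^2+\tfrac12\tilde w_+^2\big)^{1/2},\ \mathrm{sign}(x_1)\big(\tfrac12w_-^2+\tfrac12\tilde w_-^2\big)^{1/2}\Big)
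\]
is admissible. Each term of the energy is convex in $(w_+^2,w_-^2)$; for the gradient terms see \cite[Theorem 7.8]{LL}. So equality holds in each convexity inequality. The first gradient term gives $\tilde w_+=c\,w_+$ for a constant $c>0$. Since $k>0$, the last term gives $\tilde w_+^2-\tilde w_-^2=w_+^2-w_-^2$. Evaluating on $\{x_1=0\}$ shows that $c=1$. Hence $\tilde w_+=w_+$ and $\tilde w_-=w_-$. \qed

\end{document}
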